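\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\tg}{\widetilde\gamma}

\title{The Genus of All but Finitely Many\\ Bipartite Kneser Graphs of Girth Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bipartite Kneser graph $H(n,k)$ records the disjointness relation between two copies of the $k$-subsets of $[n]$. It has girth four exactly when $n\ge 2k+2$. For all but finitely many such pairs $(n,k)$, we prove
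$$
\gamma(H(n,k))=\left\lceil 1+\frac14\binom nk\left(\binom{n-k}{k}-4\right)\right\rceil .
$$
The formula holds whenever $n\ge 9k$, and it holds for every $n\ge 2k+2$ once $k$ exceeds an absolute constant. Together with the small cases computed by Metzger and Ulrigg, this proves their conjecture on the genus of $H(n,2)$. We also obtain the nonorientable genus of these graphs, and both genera of all but finitely many Kneser graphs of girth four.
\end{abstract}

\section{Introduction}\label{sec:intro}

In 1965, Gerhard Ringel proved that the genus of a complete bipartite graph is the least value that Euler's formula allows \cite{Ringel}. Twenty years later, Mohar, Parsons and Pisanski proved the same for $K_{n,n}$ with a perfect matching removed \cite{MPP}. That graph records which one-element subsets of an $n$-element set are disjoint, and this suggests a question.

\begin{center}
\begin{minipage}{0.74\textwidth}
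\centering\itshape
If the one-element subsets are replaced by $k$-element subsets, does Euler's formula still give the genus?
\end{minipage}
\end{center}

The Kneser graph $K(n,k)$ is the disjointness graph of the $k$-subsets of $[n]$. The bipartite Kneser graph $H(n,k)$ has two classes $\A$ and $\B$, each a copy of these subsets, and joins a vertex of $\A$ to every vertex of $\B$ disjoint from it. It contains a $4$-cycle exactly when $n\ge2k+2$. We write $\gamma$ for the orientable genus and $\tg$ for the nonorientable genus.

For $k=1$ the orientable genus is given in \cite{MPP}, and the nonorientable genus is known from work of Mohar \cite{Mohar}, Lv \cite{Lv}, and Singh and Sun \cite{SinghSun}. The closest earlier work is that of Metzger and Ulrigg \cite{MU} on $k=2$. They found a vertex-transitive orientable quadrangulation of $H(h,2)$, and hence its genus, for each prime $h>3$ with $h\equiv3\pmod8$. They also report computations showing that $\gamma(H(n,2))$ is the rounded Euler bound for $7\le n\le20$, but not for $n=6$. They conjectured that the bound is attained for all $n\ge7$, asked whether it is attained for fixed $k\ge3$ and large $n$, and raised the corresponding problems for nonorientable surfaces and for $K(n,k)$.

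Other results on quadrilateral embeddings are related but do not determine these genera. Metzger and Ulrigg \cite{MU2} proved Pisanski's conjecture \cite{Pisanski} that regular bipartite quadrangulations exist for all admissible orders and degrees; there the graph may be chosen. Jing and Mohar found the genus of the incidence graph of points and triples on an even number of points \cite{JM1}, and the approximate genus of dense graphs \cite{JM2}. When $n-2k$ is bounded, $H(n,k)$ is far from dense, since its degree is polylogarithmic in its order. Our theorem covers both the dense and the sparse range.

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $k_0$ with the following property. Let $k\ge2$ and $n\ge2k+2$, and suppose that $n\ge9k$ or $k\ge k_0$. Then
\begin{align*}
\gamma(H(n,k))&=\left\lceil 1+\frac14\binom nk\left(\binom{n-k}{k}-4\right)\right\rceil,\\
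\tg(H(n,k))&=2+\frac12\binom nk\left(\binom{n-k}{k}-4\right).
\end{align*}
\end{theorem}

Only finitely many pairs with $k\ge2$ and $n\ge2k+2$ are omitted, and the pair $(6,2)$ shows that some must be. The condition $n\ge 2k+2$ is best possible. For $k\ge2$ the graph $H(2k+1,k)$ has girth six, and Euler's formula then forces a larger genus.

The proof of Theorem~\ref{thm:main} uses no computer calculation. For $k=2$ it covers all $n\ge18$. Adding the cases $7\le n\le17$ computed in \cite[Section~9]{MU} proves the conjecture made there.

\begin{corollary}[The Metzger--Ulrigg conjecture]\label{cor:conj}
The formula for $\gamma(H(n,2))$ in Theorem~\ref{thm:main} holds for every $n\ge7$.
\end{corollary}

The method also applies to $K(n,k)$, which has girth four exactly when $2k+2\le n<3k$.

\begin{theorem}[Kneser graphs of girth four]\label{thm:kneser}
If $k\ge k_0$ and $2k+2\le n<3k$, then
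\begin{align*}
\gamma(K(n,k))&=\left\lceil 1+\frac18\binom nk\left(\binom{n-k}{k}-4\right)\right\rceil,\\
\tg(K(n,k))&=\left\lceil 2+\frac14\binom nk\left(\binom{n-k}{k}-4\right)\right\rceil.
\end{align*}
\end{theorem}

Our embeddings are not claimed to be vertex-transitive. As observed in \cite{MU}, they cannot be when $k=2$ and the Euler bound is not an integer. In place of symmetry, we partition the edges into pieces, most of them copies of $K_{2,t}$, and quadrangulate each piece separately. A vertex then has one rotation cycle for each piece containing it. Faces with a common diagonal can be cut along that diagonal and reglued, which changes the rotations only at its two ends. We give a local connectivity condition under which such regluings merge all the rotation cycles, up to a single parity obstruction.

Regluing is a variant of the handle additions of White \cite{White} and Pisanski \cite{Pisanski}. We control it with the classical fact that an even permutation is a product of two full cycles \cite{Bertram}. In the sparse range we set aside flexible pieces before treating the other edges, as in the absorbing method \cite{RRS}, and we find those pieces with Haxell's matching theorem \cite{Haxell}.

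Sections~\ref{sec:defs}--\ref{sec:marked} prove the merging criterion. Section~\ref{sec:paired} gives the construction for $n\ge9k$. Section~\ref{sec:completion} shows how to complete a partial construction, and Section~\ref{sec:sparse} applies this when $n<9k$. Section~\ref{sec:assembly} assembles the theorems, and Section~\ref{sec:further} lists open problems.

\section{Definitions and preliminaries}\label{sec:defs}

Graphs are finite and loopless. Parallel edges are permitted in Section~\ref{sec:marked}, and one is introduced in the proof of Proposition~\ref{prop:completion}. All other graphs are simple. A \emph{dart} is an edge with a direction. For a set $X$ of vertices, $N(X)$ is the set of their \emph{common} neighbors. Put
$$
g_0(G)=1-\frac{|V(G)|}{2}+\frac{|E(G)|}{4}.
$$
For a connected simple triangle-free graph on at least three vertices, Euler's formula gives \cite{MT}
\begin{equation}\label{eq:euler}
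\gamma(G)\ge\lceil g_0(G)\rceil,\qquad \tg(G)\ge\lceil 2g_0(G)\rceil .
\end{equation}
These bounds are the values in Theorems~\ref{thm:main} and~\ref{thm:kneser}.

The \emph{distance} between two sets $x,y$ of equal size is $|x\setminus y|$. We use the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:conn} The connectivity of a connected edge-transitive graph equals its minimum degree \cite{Watkins}. Hence $H(n,k)$ and $K(n,k)$ are $3$-connected for $n\ge2k+2$.
\item\label{f:gray} For $0<j<t$, the $j$-subsets of a $t$-set have a cyclic order in which consecutive sets are at distance one \cite{TangLiu}. We call this a \emph{Gray order}.
\item\label{f:ham} The graph $K(m,k)$ is Hamiltonian for $m\ge2k+1$, unless $(m,k)=(5,2)$ \cite{MMN}.
\item\label{f:perm} Every even permutation of $t$ points is a product of two $t$-cycles \cite{Bertram}.
\item\label{f:join} In a connected graph, any even number of vertices are the odd-degree vertices of some edge set. To see this, pair the vertices, join each pair by a path, and add the paths modulo two.
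\end{enumerate}

A \emph{demand} in a graph is a random nonempty set of edges, taking finitely many values. Given a list of demands, the \emph{load} on an edge is the sum over the demands of the probability of containing that edge.

\begin{lemma}[Packing demands]\label{lem:packing}
If every demand has at most $c$ edges and every load is at most $1/(2c)$, then one can choose an outcome of each demand so that the outcomes are pairwise disjoint.
\end{lemma}
\begin{proof}
Haxell's theorem \cite{Haxell} states that families $\mathcal H_1,\dots,\mathcal H_t$ of sets of size at most $c$ have pairwise disjoint representatives if, for each nonempty $I\subseteq[t]$, no set of at most $(2c-1)(|I|-1)$ elements meets every member of $\bigcup_{i\in I}\mathcal H_i$. Let $\mathcal H_i$ consist of the outcomes of the $i$th demand. A set meeting every member of $\bigcup_{i\in I}\mathcal H_i$ has total load at least $|I|$, so it has at least $2c|I|$ edges.
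\end{proof}

\section{Marked face systems}\label{sec:marked}

We begin by dropping the requirement that the rotation at a vertex be a single cycle.

\begin{definition}[Face systems and sheets]
A \emph{face system} of $G$ is a family of closed directed walks of length four, called \emph{faces}, that together use each dart exactly once. A passage of a face through a vertex is a \emph{corner}. Define a permutation $\rho_v$ of the edges at $v$ by setting $\rho_v(e)=e'$ when a corner at $v$ enters along $e$ and leaves along $e'$. The cycles of $\rho_v$ are the \emph{sheets} at $v$. Each corner belongs to one sheet.
\end{definition}

If we give each sheet its own copy of its vertex and attach a disk along each face, we obtain a quadrangulation of a closed oriented surface, possibly disconnected. Our aim is to have only one sheet at each vertex.

\begin{definition}[Marks, skeleton and links]\label{def:marked}
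To \emph{mark} a face with $vw$ is to select two opposite corners of it, lying at distinct vertices $v$ and $w$. The selected corner at $v$ receives the \emph{label} $w$, and the one at $w$ receives the label $v$. A \emph{marked system} is a face system with at most one mark on each face and at least one labeled corner in every sheet.

Its \emph{skeleton} is the simple graph on $V(G)$ whose edges are the marks. A component of the skeleton is \emph{odd} if its number of vertices and the number of sheets at those vertices have different parities.

A \emph{bridge} between $x$ and $y$ is a sheet with exactly two labeled corners, whose labels are $x\ne y$. The \emph{link} $L(v)$ is the graph on the labels occurring at $v$ in which $x$ and $y$ are adjacent when $v$ has at least two bridges between them. The system is \emph{linked} if every link is connected and has at least two vertices.
\end{definition}

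A union of marked systems on edge-disjoint subgraphs is a marked system, whose sheets are those of the pieces. In a bipartite graph, a mark always joins two vertices of the same class. We mainly use the following two planar pieces.

\begin{construction}[Books and cubes]\label{con:books}
Let $\sigma=\{b,b'\}$, and let $x_1,\dots,x_t\in N(\sigma)$ be distinct, with $t\ge2$. The \emph{book} $[\sigma;x_1,\dots,x_t]$, with \emph{spine} $\sigma$ and \emph{pages} $x_i$, is the copy of $K_{2,t}$ with faces $(b,x_i,b',x_{i+1})$, indices modulo $t$. For $i<t$ the $i$th face is marked $x_ix_{i+1}$, and the last face is marked $bb'$. Each vertex has one sheet. For $1<i<t$, the sheet at $x_i$ is a bridge between $x_{i-1}$ and $x_{i+1}$.

The \emph{marked cube} has vertices $a_i,b_i$ for $i\in[4]$ and edges $a_ib_j$ for $i\ne j$. Its planar embedding has one face with diagonals $a_ia_j$ and $b_hb_l$ for each ordered partition $(\{i,j\},\{h,l\})$ of $[4]$. We give four of these faces the marks $a_1a_2$, $a_3a_4$, $b_2b_3$ and $b_4b_1$.
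\end{construction}

\subsection{Regluing faces}

Write the faces marked $vw$ as $P_1Q_1,\dots,P_tQ_t$, where $P_i$ is a walk of length two from $v$ to $w$ and $Q_i$ is one from $w$ to $v$. To \emph{reglue at $vw$} is to replace them by the faces $P_iQ_{\pi(i)}$, again marked $vw$, for some permutation $\pi$. This alters only the corners at $v$ labeled $w$ and the corners at $w$ labeled $v$. Cutting the sheets at these corners produces $t$ sequences of edges at $v$ and $t$ at $w$, which we call \emph{strands}. Sheets containing no such corner are unchanged, and the result is again a marked system.

\begin{lemma}[Regluing]\label{lem:reglue}
Regluing preserves the parity of the number of sheets. It can be performed so as to achieve either of the following.
\begin{enumerate}[label=(\alph*)]
\item The strands at $v$ form one sheet.
\item The strands at $w$ form one sheet, and the strands at $v$ form at most two. If they form two, then two distinct strands at $v$, chosen in advance, lie in different sheets.
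\end{enumerate}
\end{lemma}
\begin{proof}
Let the strand at $v$ starting with the first edge of $P_i$ end with the last edge of $Q_{\alpha(i)}$. Let the strand at $w$ starting with the first edge of $Q_j$ end with the last edge of $P_{\beta(j)}$. After regluing, the strands at $v$ follow one another according to $\mu=\pi^{-1}\alpha$. Those at $w$ follow one another according to $\pi\beta$, which is conjugate to $\lambda=\beta\pi$. The product $\lambda\mu=\beta\alpha$ does not depend on $\pi$, which proves the parity assertion.

Every factorization $\beta\alpha=\lambda\mu$ occurs, by taking $\pi=\alpha\mu^{-1}$. For (a), let $\mu$ be a $t$-cycle. For (b), if $\beta\alpha$ is even, then \ref{f:perm} makes both factors $t$-cycles. If it is odd, let $i,j$ be the chosen strands and write $\beta\alpha\,(i\ j)=c_1c_2$ with $t$-cycles $c_1,c_2$. Take $\lambda=c_1$ and $\mu=c_2\,(i\ j)$. Then $\mu$ has two cycles, one through $i$ and the other through $j$.
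\end{proof}

\begin{theorem}[Genus criterion]\label{thm:criterion}
Let $G$ be a $3$-connected graph with a linked marked system whose skeleton has at most one odd component. Then $G$ embeds in the orientable surface of genus $\lceil g_0(G)\rceil$ and quadrangulates the nonorientable surface of genus $2g_0(G)$.
\end{theorem}
\begin{proof}
Links always refer to the original system. A bridge at $v$ between $x$ and $y$ contains a run of edges leading, through unlabeled corners, from a corner labeled $x$ to a corner labeled $y$. Every regluing preserves this run and the labels at its two ends. Consequently, if $xy$ is an edge of $L(v)$, then at any later time two of the strands at $v$ for the mark $vx$ contain a corner labeled $y$.

Given a vertex $v$ and a label $w$ at $v$, we \emph{gather $v$ at $w$} as follows. Order the vertices of $L(v)$ as $x_1,\dots,x_s=w$ so that each $x_i$ with $i<s$ has a later neighbor. For $i=1,\dots,s-1$ in turn, apply Lemma~\ref{lem:reglue}(b) at $vx_i$, choosing two strands that contain a corner with a later label. By induction, after step $i$ every sheet at $v$ has a corner labeled by one of $x_{i+1},\dots,x_s$. At the end, every sheet at $v$ has a corner labeled $w$. Any other vertex that had a single sheet still has a single sheet.

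Choose a rooted spanning tree of a component of the skeleton, and process its vertices so that each comes before its parent. At a nonroot vertex $v$ with parent $w$, gather $v$ at $w$ and then apply Lemma~\ref{lem:reglue}(a) at $vw$. Now $v$ has one sheet. So do all the vertices processed earlier, because $w$ is not among them. At the root $z$, gather at any label $w$ and apply Lemma~\ref{lem:reglue}(b) at $zw$. Then $z$ has at most two sheets, each with a corner labeled $w$, and every other vertex of the component has one. By parity, $z$ has two sheets only if the component is odd. Do this in every component.

If every vertex now has one sheet, we have an orientable quadrangulation of $G$, of genus $g_0(G)$. Otherwise exactly one vertex $z$ has two sheets. The associated surface is connected because $G-z$ is connected. It has $|V(G)|+1$ vertices and $|E(G)|/2$ faces, so its genus is $g_0(G)-\frac12$. Join the two copies of $z$ by an edge across a new handle, and contract that edge. This embeds $G$ with genus $g_0(G)+\frac12=\lceil g_0(G)\rceil$.

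For the nonorientable embedding, return to the final face system and choose two faces $P_1Q_1$ and $P_2Q_2$ with the same mark $vw$. If $z$ has two sheets, take $v=z$ and choose the faces so that their corners labeled $w$ lie in different sheets. Otherwise, any edge of a link supplies a mark that occurs twice. Replace the two faces by $P_1P_2^{-1}$ and $Q_1Q_2^{-1}$. At each of $v$ and $w$, this either reverses a segment of the single sheet or joins the two sheets into one cycle. The faces therefore give a quadrangulation of $G$ in a closed surface of Euler characteristic $2-2g_0(G)$.

Suppose that this surface had an orientation. Call a corner outside $\{v,w\}$ positive if the orientation gives it its old direction, and negative otherwise. Consecutive corners at a vertex have the same sign, so each vertex of $G-\{v,w\}$ has a sign. Adjacent vertices of $G-\{v,w\}$ lie on a common unchanged face and have the same sign. Since this graph is connected, all signs agree. But the middle corners of $P_1$ and $P_2$ have opposite signs in the face $P_1P_2^{-1}$. Hence the surface is nonorientable.
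\end{proof}

\section{Paired coordinates and the range \texorpdfstring{$n\ge9k$}{n at least 9k}}\label{sec:paired}

This section proves the following statement.

\begin{proposition}[The dense range]\label{prop:dense}
For $k\ge2$ and $n\ge9k$, the graph $H(n,k)$ has a linked marked system whose skeleton has at most one odd component.
\end{proposition}

We use induction on $k$. From smaller values $t<k$ we need only the existence of some marked system on $H(n',t)$ for $n'\ge9t$. For $t=1$ this is supplied by the next lemma, whose proof is in Appendix~\ref{app}.

\begin{lemma}[One-element subsets]\label{lem:one}
For $n\ge9$, the graph $H(n,1)$ has a marked system with an even number of sheets in $\A$, and another with an odd number.
\end{lemma}

\subsection{Cells and fibers}

Put $m=\lfloor n/2\rfloor$ and $f=\lfloor k/2\rfloor$, so that $m\ge4k+1$ and $m\ge9f$. Take the ground set to be $\{i^+,i^-\mid i\in[m]\}$, with one more point $\infty$ when $n$ is odd. Arithmetic on indices is modulo $m$.

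\begin{definition}[Cells, fibers and twins]
For a vertex $x$, let $S(x)$ be the set of indices $i$ for which $x$ contains exactly one of $i^+,i^-$, and let $F(x)$ be the set for which it contains both. The \emph{support} of $x$ is $S(x)\cup F(x)$. A \emph{cell} consists of the $2^{|S|}$ vertices of one class with given $S$ and $F$. A \emph{fiber} consists of the vertices of one class with given $S$ and given signs on $S$.

For $i\in S(x)$, let $x^i$ be obtained from $x$ by changing the sign at $i$. We call $\{x,x^i\}$ a \emph{twin pair} of \emph{direction} $i$. A \emph{twin book} is a two-page book whose spine and pages are both twin pairs.

A vertex or cell is \emph{ordinary} if $|S|=k$, \emph{special} if $|S|=k-1$, and \emph{pure} if $S=\emptyset$.
\end{definition}

The number $|S(x)|+2|F(x)|$ is $k-1$ if $\infty\in x$ and $k$ otherwise. Thus $S(x)$ determines $|F(x)|$ and whether $\infty\in x$. Ordinary and special cells have $F=\emptyset$, and we name them by their sets $S$. All other cells have $F\ne\emptyset$. If pure vertices exist, those of each class form one fiber of size
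$$
p=\binom mf .
$$

Suppose that two cells in opposite classes have incomparable sets $S$ and $S'$. Fix $i\in S\setminus S'$ and $j\in S'\setminus S$. Whenever $xy$ is an edge between the cells, $\{x,x^i\}$ is completely joined to $\{y,y^j\}$. Hence the edges between the two cells can be partitioned into twin books.

In an ordinary cell $P$, call the twin pairs of direction $\max P$ \emph{standard}. Group them arbitrarily into $2^{k-2}$ \emph{slots}, each consisting of two standard pairs. Also divide the cell into halves $P^+$ and $P^-$ according to the sign at $\min P$. Each half is a union of standard pairs. The edges between the two copies of $P$ form the matching $x\mapsto\bar x$, where $\bar x$ lies in the opposite class and has all signs reversed. We place these matchings in cubes.

\begin{construction}[Cubes]\label{con:cubes}
Fix a directed Hamilton cycle of $K(m,k)$, using \ref{f:ham}, and let $P_*$ be the successor of $P$. In the class $\A$, match the standard pairs of $P^+$ with those of $P_*^-$. For matched pairs $\{a_1,a_2\}$ and $\{a_3,a_4\}$, put
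$$
(b_1,b_2,b_3,b_4)=(\bar a_2,\bar a_1,\bar a_4,\bar a_3).
$$
Then $a_i$ and $b_j$ are adjacent exactly when $i\ne j$, and we use the marked cube on these vertices. As $P$ varies, every ordinary vertex lies in exactly one cube, and all the edges $x\bar x$ are covered.
\end{construction}

\begin{definition}[The intended skeleton]\label{def:sigma}
Let $\Sigma$ have the following edges.
\begin{enumerate}[label=(\alph*)]
\item All twin pairs.
\item All pairs within a fiber.
\item The pairs $\{x,x'\}$ of special vertices of one class in which $x'$ arises from $x$ by replacing some $i^\epsilon$ with $h^\epsilon$, where $h\notin S(x)$. When $k=2$ we allow only $h=i\pm1$.
\item The marks $b_2b_3$ and $b_4b_1$ of each cube.
\item If $k\ge3$ and pure vertices exist, one edge $zu$ in each class, where $z$ is pure with $F(z)=[f]$, and $S(u)=[k-2]$, $F(u)=\{k-1\}$.
\end{enumerate}
\end{definition}

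\subsection{Tasks and ordinary vertices}

A \emph{task} is a family of vertex-disjoint paths of $\Sigma$ in one class. Its support is the union of the supports of its vertices. A slot of the other class whose support is disjoint from this set is completely joined to the task. To \emph{serve} the task with that slot is to form, for each path and each of the slot's two pairs, the book with that pair as spine and that path as page sequence. Afterwards, the two neighbors of an interior vertex $v$ of a path are adjacent in $L(v)$.

A family of disjoint $4$-cycles $x_1x_2x_3x_4$ in $\Sigma$ gives two tasks. One consists of the paths $x_1x_2x_3x_4$, and the other of the paths $x_3x_4x_1x_2$. Serving both makes the two cycle neighbors of every $x_i$ adjacent in $L(x_i)$.

In particular, take a cell with $|S|\ge2$ and put $j=\max S$. For each $i\in S\setminus\{j\}$, the twin pairs of directions $i$ and $j$ partition the cell into $4$-cycles. We obtain $2(|S|-1)$ \emph{twin tasks}. Serving them connects all twins of $v$ in $L(v)$, for each $v$ in the cell.

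\begin{construction}[Edges between ordinary vertices]\label{con:ordinary}
For disjoint $k$-subsets $P,Q$ of $[m]$, let the \emph{block} $(P,Q)$ be the complete bipartite graph between the cell $P$ in $\A$ and the cell $Q$ in $\B$. The blocks correspond to the edges of $H(m,k)$. The cubes use edges only from the blocks $(P,P_*)$ and $(P_*,P)$, besides the edges $x\bar x$. These blocks form two disjoint perfect matchings of $H(m,k)$. The other blocks form a regular bipartite graph of degree greater than four, so they contain four disjoint perfect matchings.

Use two of these matchings to serve the twin tasks of the ordinary cells in $\A$, and the other two for the ordinary cells in $\B$. Each cell is given $2^{k-1}\ge2(k-1)$ slots in this way, so its tasks can receive distinct slots.

For each $P$, the cycles $b_1b_2b_3b_4$ of the cubes built from $P$ and $P_*$ partition $P^-\cup P_*^+$ in $\B$, and they give two more tasks. There are
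$$
\binom{m-2k}{k}\ge\binom{2k+1}{k}\ge10
$$
sets $Q$ disjoint from $P\cup P_*$. For at most eight of them, $(Q,P)$ or $(Q,P_*)$ belongs to one of the four matchings. Serve the two tasks with slots from two of the other cells $Q$. No edge is used twice, because the sets $P^-\cup P_*^+$ are pairwise disjoint and the cube edges at their vertices lead to the cells $P$ and $P_*$.

In each block, the edges between two standard pairs are now either all used or all unused. Distinct ordinary cells with intersecting supports have incomparable sets $S$, and their edges are untouched. Partition all remaining edges between ordinary vertices into twin books.
\end{construction}

\subsection{Nested edges}

We next treat the edges $xy$ with $S(x)\subseteq S(y)$ and $x$ not ordinary. The edges between pure and ordinary vertices are postponed.

\begin{construction}[Nested edges]\label{con:nested}
There are three cases.
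\begin{enumerate}[label=(\roman*)]
\item Suppose that $S(x)=S(y)=S$. Adjacent vertices cannot both contain $\infty$, so neither does, and $k-|S|=2t$ with $1\le t<k$. For each choice of signs on $S$ in $\A$, these edges form a copy of $H(m-|S|,t)$ between two fibers. Since $m-|S|\ge9t$, this graph has a marked system by induction or Lemma~\ref{lem:one}. Use the same system for every choice of signs.

\item Suppose that $S(x)=S\subsetneq S(y)$ and $|S|\le k-2$, and exclude the case in which $S=\emptyset$ and $y$ is ordinary. Put $j=\max(S(y)\setminus S)$. The vertices $y$ and $y^j$ have the same neighbors with this set $S$. These neighbors lie in one fiber. There are at least two of them, since $F(x)$ can be any set of the required positive size outside the support of $y$. Use them, in any order, as the pages of a book with spine $\{y,y^j\}$.

\item Suppose that $x$ is special and $y$ is ordinary, so that $n$ is odd. For each ordinary cell $P$ and each $j\in P$, let $i$ follow $j$ in the cyclic order of $P$, and choose $h\notin P$. When $k=2$, take $h=i-1$ if $j=i+1$, and $h=i+1$ otherwise.

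For each $x$ in the special cell $P\setminus\{j\}$ of the opposite class, its neighbors in $P$ form a twin pair $\sigma$. Obtain $x'$ from $x$ by replacing its element $i^\epsilon$ with $h^\epsilon$, and use the book
$$
[\sigma;x,x',(x')^h].
$$
These books cover exactly the edges from $P$ to the special cells $P\setminus\{j\}$ and $(P\setminus\{i,j\})\cup\{h\}$. The latter cells are distinct for distinct $j$. Indeed, the sets $\{i,j\}$ are distinct when $k\ge3$, and the two values of $h$ are distinct when $k=2$.
\end{enumerate}
All marks introduced here are edges of $\Sigma$.
\end{construction}

\subsection{Connecting the remaining links}

Arrange the pure vertices of each class according to a Gray order of their sets $F$, and let $x_*$ be the successor of $x$. We use the following tasks in both classes.
\begin{enumerate}[label=(T\arabic*)]
\item The twin tasks of every cell that is not ordinary.
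\item Two tasks for each pair of non-pure cells joined by edges of type (b) or (c). These edges form a perfect matching $x\mapsto x'$ that carries twin pairs to twin pairs. For one fixed direction $i$, the cycles $x,x^i,(x^i)',x'$ partition the two cells and give the two tasks.
\item One task for each pair $\{x,y\}$ of pure vertices. It is the path $x_*,x,y,y_*$ if $x$ and $y$ are not consecutive, and the path $x,y,y_*$ if $y=x_*$.
\item For the edge $zu$ of type (e), one task consisting of the path $z_*,z,u,u^1$ and the other twin pairs of direction $1$ in the cell of $u$.
\end{enumerate}
The vertex set of each of these tasks is a union of cells.

\begin{lemma}[Serving the tasks]\label{lem:serve}
The tasks \textup{(T1)--(T4)} can be served using pairwise disjoint sets of previously unused edges.
\end{lemma}
\begin{proof}
First let $k=2$, so that each ordinary cell is one slot. Only (T2) and (T3) occur, and we take the Gray order to be $1,\dots,m$. Serve the two tasks for the special cells $\{i\}$ and $\{i+1\}$ with the cells $\{i+2,i+4\}$ and $\{i+2,i+5\}$. Construction~\ref{con:nested}(iii) joined these only to special cells with index among $i+2,\dots,i+6$, so the required edges are unused. Serve the task for the pure vertices with indices $i,j$ with the cell $\{i+4,j+4\}$ if $j\in\{i+1,i+2\}$, and with $\{i-1,j-1\}$ if their cyclic distance is at least three. Since $m\ge9$, each slot avoids the support of its task, and distinct tasks of the same type have distinct slots. Tasks of different types share no vertex.

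Now let $k\ge3$. No edge between an ordinary cell and a non-ordinary cell with disjoint support has been used, because $(P\setminus\{i,j\})\cup\{h\}$ meets $P$. It therefore suffices to give different slots to tasks that share a cell.

A pure cell lies in at most $2(p-1)+1\le 2p$ tasks. A special cell lies in
$$
2(k-2)+2(k-1)(m-k+1)\le2(k-1)m\le4p
$$
tasks, where we use $p=m$ for $k=3$ and $p\ge\binom m2$ for $k\ge4$. Any other non-ordinary cell lies in at most $2k+2p\le4p$ tasks. Hence each task shares a cell with fewer than $8p$ others.

The support of a task has size at most $2f+2$ in (T3), and at most $k\le2f+1$ in the other cases. Thus each task has at least $2^{k-2}\binom{m-2f-2}{k}$ possible slots. For $k=3$ this is $2\binom{m-4}{3}\ge8m=8p$, as $m\ge13$. For $k\ge4$ we have $f\ge2$ and $m\ge9f$, and so
$$
\binom{m-2f-2}{k}\ge\binom{m-3f}{2f}
=\binom{m-3f}{f}\frac{\binom{m-4f}{f}}{\binom{2f}{f}}
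\ge\left(\frac58\right)^f p\left(\frac52\right)^f>2p .
$$
In every case there are at least $8p$ possible slots, so they can be assigned greedily.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Apply Constructions~\ref{con:cubes}, \ref{con:ordinary} and~\ref{con:nested} and Lemma~\ref{lem:serve}. For each standard pair $\sigma$, consider the pure vertices of $N(\sigma)$ whose edges to $\sigma$ are unused. If some book with spine $\sigma$ begins with a pure page, insert them at the front of that book. Otherwise there are none or $\binom{m-k}{f}\ge2$ of them, and in the latter case they form a new book.

Every edge still unused joins cells with incomparable sets $S$. Either no edge between those cells has been used, or the unused edges join one entire cell to a union of slots. In both cases they can be partitioned into twin books. We now have a marked system of $H(n,k)$, and all its marks belong to $\Sigma$.

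We check the links. At a non-pure vertex, the twins are connected to one another by the twin tasks. Each other $\Sigma$-neighbor is adjacent in the link to a twin. This follows from (T2) for types (b) and (c), from Construction~\ref{con:ordinary} for type (d), and from (T4) for type (e). At a pure vertex $x$, (T3) and (T4) make $x_*$ adjacent to every other $\Sigma$-neighbor. Since $\Sigma$ has minimum degree at least two, it is the skeleton and the system is linked.

It remains to check parity. Each non-pure cell has an even number of vertices, and it also has an even number of sheets. Indeed, the pieces from Construction~\ref{con:nested} give equally many sheets to a vertex and to the vertex of the same cell with all signs reversed. Every other piece has one sheet at each of its vertices and meets the cell in a disjoint union of twin pairs. Components of $\Sigma$ are unions of cells, so only a component containing pure vertices can be odd.

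There is at most one such component in each class. If they exist, they contain all vertices with $S=[k-2]$. For $k=2$ these are the pure vertices themselves, and for $k\ge3$ this follows from edges of types (a), (b) and (e). Choose one copy of $H(m-k+2,1)$ with $S=[k-2]$ from Construction~\ref{con:nested}(i). By Lemma~\ref{lem:one}, we may replace its marked system so that the component in $\A$ is not odd. This affects no component without pure vertices. The new marks lie within fibers, and none of the bridges used above is lost. At most one odd component remains.
\end{proof}

\section{Completing a partial system}\label{sec:completion}

When $n$ is close to $2k$, the supports used in Section~\ref{sec:paired} can no longer be kept disjoint. We instead reserve a collection of pieces into which all the other edges can be inserted.

Let $G$ be a $3$-connected simple graph and let $\Sigma$ be a graph on $V(G)$. We allow two situations. In the first, $\Sigma$ is connected and we put $\A=V(G)$. In the second, $G$ is bipartite, its classes $\A$ and $\B$ are the two components of $\Sigma$, and $\Sigma[\A]$ contains a triangle.

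For each $a\in\A$, fix a family of cliques of $\Sigma$ whose union is $N(a)$, and call them the \emph{rows} of $a$. A \emph{row pair} is a two-element subset of a row. For each row pair $\sigma$, fix a family of cliques of $\Sigma$ whose union is $N(\sigma)$, and call them the \emph{columns} of $\sigma$.

\begin{proposition}[Completion]\label{prop:completion}
Suppose that $G$ contains the following objects, all pairwise edge-disjoint.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item A spanning subgraph with a linked marked system whose skeleton contains $\Sigma$.
\item For each row pair $\sigma$ and each of its columns, a two-page book with spine $\sigma$ and pages in that column.
\item For each edge $\sigma$ of $\Sigma[\A]$, a three-page book with spine $\sigma$ whose pages form a triangle of $\Sigma$.
\item For each $a\in\A$, a set of edges $ab$, called the \emph{connectors} of $a$. Each is assigned two rows of $a$ containing $b$, and these pairs of rows form a connected graph on the rows of $a$.
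\end{enumerate}
Then $\gamma(G)\le\lceil g_0(G)\rceil$ and $\tg(G)\le\lceil2g_0(G)\rceil$.
\end{proposition}
\begin{proof}
If $|E(G)|$ is odd, add an edge parallel to an edge of (R1). This increases the odd integer $4g_0(G)$ by one, so it changes neither of the claimed bounds. We may therefore assume that $|E(G)|$ is even.

Call an edge \emph{free} if it is not used in (R1)--(R3). A graph with a face system has an even number of edges, so the number of free edges is even. Assign to each free edge an \emph{owner}, which is one of its ends in $\A$, and let $a$ own its connectors.

Deleting the last page of the (R3) book with spine $\{a,a'\}$ frees two more edges, which we give to $a$ and $a'$, respectively. By \ref{f:join}, we can do this for a set $J$ of edges of $\Sigma[\A]$ so that every vertex owns an even number of free edges. In the bipartite situation, taking the symmetric difference of $J$ with a triangle preserves this property and changes the parity of $|J|$. Each deletion removes one sheet from $\B$. We can therefore also arrange that the number of sheets in $\B$, over all pieces in (R1)--(R3), has the parity of $|\B|$.

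For each $a\in\A$, put each free edge $ab$ owned by $a$ into a row containing $b$, using one of the two assigned rows for a connector. Moving a connector between its rows changes the parity of both. By \ref{f:join} again, we can make the number of edges in every row even. Pair the edges within each row.

No two free edges are parallel, so each pair has the form $ab,ab'$ for a row pair $\sigma=\{b,b'\}$. Choose a column of $\sigma$ containing $a$, and append $a$ as a page to the corresponding book of (R2). It is not already a page of that book, since at most one edge has been doubled. This adds sheets only in $\A$.

All edges are now covered. Every mark outside (R1) is an edge of $\Sigma$, so the skeleton is that of (R1) and the system is linked. In the first situation the skeleton is connected. In the second its components are $\A$ and $\B$, and $\B$ is not odd. Theorem~\ref{thm:criterion} completes the proof.
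\end{proof}

\section{The range \texorpdfstring{$2k+2\le n<9k$}{n between 2k+2 and 9k}}\label{sec:sparse}

Let $G$ be $H(n,k)$ or $K(n,k)$, and put $r=n-2k$, so that $2\le r<7k$. For $K(n,k)$ we take $\A=V(G)$. Asymptotic notation refers to $k\to\infty$ and is uniform in $r$.

\begin{proposition}[The sparse range]\label{prop:sparse}
For all sufficiently large $k$, there is a choice of $\Sigma$, rows and columns for which $G$ satisfies the hypotheses of Proposition~\ref{prop:completion}.
\end{proposition}

In $H(n,k)$, we compare vertices by distance only within a class. The common neighbors of several such vertices are all the $k$-subsets of the complement of their union. In particular, $N(u)$ consists of the $k$-subsets of a $(k+r)$-set, and each vertex of $N(u)$ has $\binom kj\binom rj$ vertices of $N(u)$ at distance $j$.

\subsection{The standard demands}

Suppose that $\Sigma$, the rows and the columns have been chosen. Call a path $xvy$ of $\Sigma$ \emph{good} if $|x\cup v\cup y|<n-k$. Let $s$ be such that $N(\sigma)$, for every edge $\sigma$ of $\Sigma$, and $N(\{x,v,y\})$, for every good path, contain $s$ disjoint triangles of $\Sigma$. Fix such triangles in each of these sets. All random choices below are uniform.

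\begin{construction}[Standard demands]\label{con:demands}
Make the following demands.
\begin{enumerate}[label=(D\arabic*)]
\item For each good path $xvy$, make two demands for a book $[\sigma;x,v,y]$, where $\sigma$ is a random edge of the $s$ triangles in $N(\{x,v,y\})$.
\item For each row pair $\sigma$ and each of its columns, demand a book with spine $\sigma$ and two distinct random pages from that column.
\item For each edge $\sigma$ of $\Sigma[\A]$, demand a book with spine $\sigma$ whose pages are a random one of the $s$ triangles in $N(\sigma)$.
\end{enumerate}
\end{construction}

Let $D\ge1$ bound the degrees of the graphs $\Sigma[N(u)]$. Let $\mu$ bound the number of row pairs that lie in a given $N(u)$ and contain a given vertex. Let $\nu$ bound the number of columns of a given row pair that contain a given vertex, and let $\lambda$ be the least size of a column.

\begin{lemma}[Standard loads]\label{lem:loads}
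The standard demands put a load of at most $O(D^2/s)+4\mu\nu/\lambda$ on each edge.
\end{lemma}
\begin{proof}
There are two ways to decide which end $u$ of the edge lies in the spine and which end $u'$ is a page. In (D1), the path must lie in $N(u)$ and contain $u'$. There are $O(D^2)$ such paths, and each of their demands uses $u$ with probability at most $1/s$. In (D3), the spine must lie in $N(u')$ and contain $u$, which gives a contribution of at most $D/s$. In (D2), at most $\mu\nu$ demands are relevant, and each uses $u'$ with probability at most $2/\lambda$.
\end{proof}

Disjoint outcomes of (D2) and (D3) give (R2) and (R3). If every three-vertex path of $\Sigma$ is good and $\Sigma$ has minimum degree at least two, then disjoint outcomes of (D1) give (R1), with skeleton $\Sigma$ and complete links.

\subsection{Large values of \texorpdfstring{$r$}{r}}\label{subsec:large}

Suppose that $r\ge2500$. Let $\Sigma$ join distinct vertices at distance at most $400$. It has the components required in Section~\ref{sec:completion}, and $D=O((kr)^{400})=O(k^{800})$. Every path $xvy$ is good, and its vertices have at least $\binom{k+1700}{k}$ common neighbors. Consecutive triples in a Gray order of these neighbors are triangles of $\Sigma$. We may thus take $s=\Omega(k^{1700})$, so that $D^2/s=o(1)$.

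For each $a\in\A$, list $N(a)$ in a Gray order and cut the list into intervals of between $25$ and $49$ vertices. The rows of $a$ are the unions of two consecutive intervals. For each interval contained in two rows, demand an edge from $a$ to a random vertex of that interval. These edges are connectors as in (R4), and their load is at most $2/25$.

The vertices of a row pair $\sigma$ are at distance at most $99$, so $\mu=O((kr)^{99})$. In $N(\sigma)$, choose a maximal set of centers at pairwise distances greater than $200$, and assign each vertex to a nearest center. The resulting parts are the columns of $\sigma$. Each has diameter at most $400$, and so is a clique. Each also contains every vertex of $N(\sigma)$ at distance $100$ from its center. Hence $\nu=1$ and
$$
\lambda\ge\binom{k}{100}\binom{r-99}{100}=\Omega\bigl((kr)^{100}\bigr).
$$
By Lemma~\ref{lem:loads}, the total load is at most $2/25+o(1)<1/12$. Every demand has at most six edges. Lemma~\ref{lem:packing} therefore gives (R1)--(R4) when $k$ is large.

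\subsection{Bounded values of \texorpdfstring{$r$}{r}}\label{subsec:bounded}

Suppose that $2\le r<2500$, and put $\ell=10^7$ and $M=10^{19}$. For a $(k+1)$-subset $T$ of $[n]$, the \emph{line} $T$ consists of the vertices $T\setminus\{t\}$, $t\in T$, in one class. Order it cyclically by $t$. If $u$ is a vertex, then $N(u)$ is a union of lines, with $r$ of them through each of its vertices, and any line meeting $N(u)$ twice lies in $N(u)$.

Let $\Sigma$ join two vertices of a line when they are at most $2M$ steps apart in its cyclic order. By \ref{f:gray}, $\Sigma$ has the components required in Section~\ref{sec:completion}. We have $D\le4rM$. The common neighborhood of an edge or a good path of $\Sigma$ contains a line, so we may take $s=\lfloor(k+1)/3\rfloor$.

For each $a\in\A$, cut every line in $N(a)$ into a sequence of intervals of between $\ell$ and $2\ell$ vertices. The rows of $a$ are the unions of two consecutive intervals. For a row pair $\sigma$, the set $N(\sigma)$ is a union of lines, with $r-1$ through each vertex. Cut each of these into intervals of between $M$ and $2M$ vertices, and let those be the columns of $\sigma$. Rows and columns are cliques, and we may take
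$$
\mu=8r\ell,\qquad \nu=r,\qquad \lambda\ge M .
$$

We demand two kinds of connectors for $a$. First, for each interval lying in two rows, demand an edge from $a$ to a random vertex of it. These edges connect the rows within each line, and their load is at most $2r/\ell$.

Second, list the $(k+1)$-subsets of $[n]\setminus a$ in a Gray order. For consecutive sets $T,T'$, choose a random $t\in T\cap T'$ and demand the two edges from $a$ to $T\setminus\{t\}$ and $T'\setminus\{t\}$. Both of these vertices lie on the line $T''=(T\cup T')\setminus\{t\}$. Assign to the first edge a row of $T$ and a row of $T''$, and to the second a row of $T'$ and a row of $T''$. Whatever the outcomes, all the rows of $a$ are now connected. Each vertex of $N(a)$ is eligible for at most $2r$ of these demands, with probability at most $1/k$ in each. Their load is therefore $O(1/k)$.

Together with Lemma~\ref{lem:loads}, this bounds the total load by
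\begin{equation}\label{eq:load}
\frac{2r}{\ell}+\frac{32r^2\ell}{M}+O(1/k)<\frac1{1000}
\end{equation}
for large $k$. If $r\ge3$, every path $xvy$ of $\Sigma$ is good, because $|x\cup v\cup y|\le k+2$. Lemma~\ref{lem:packing} then gives (R1)--(R4).

\subsection{The case \texorpdfstring{$n=2k+2$}{n=2k+2}}\label{subsec:two}

When $r=2$, a path is good exactly when it lies in one line. The books of (D1) connect the $\Sigma$-neighbors of $v$ on each line through $v$, but do not connect different lines. We keep all the demands of Subsection~\ref{subsec:bounded} and add one more kind.

\begin{construction}[Bipyramid pieces]\label{con:bipyramid}
Let $R$ be a $(k-1)$-set, and let $w,p,q,y,y'$ be distinct points outside $R$. Consider the triangular bipyramid with equator $wpq$ and poles $y,y'$. For each of its five vertices $t$ and each of its six triangles $\tau$, put
$$
a_t=R\cup\{t\},\qquad b_\tau=[n]\setminus(R\cup\tau).
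$$
These are distinct $k$-sets. In $H(n,k)$ we place the $a_t$ in one class and the $b_\tau$ in the other. The vertex $a_t$ is adjacent to $b_\tau$ exactly when $t\in\tau$.

Placing $b_\tau$ inside $\tau$ shows that these $18$ edges quadrangulate the sphere. There is one face for each edge $tt'$ of the bipyramid. Its diagonals are $a_ta_{t'}$ and $b_\tau b_{\tau'}$, where $\tau,\tau'$ are the triangles containing $tt'$. Mark the $b$-diagonal for each of the three equatorial edges, and the $a$-diagonal for each of
$$
wy,\qquad wy',\qquad py,\qquad qy'.
$$
Every vertex receives a labeled corner, and the sheet at $a_w$ is a bridge between $a_y$ and $a_{y'}$.
\end{construction}

A \emph{flag} is a vertex together with a line through it, or equivalently a pair $(v,y)$ with $y\notin v$.

\begin{construction}[Flag demands]\label{con:flags}
For each flag $(v,y)$, make one demand as follows. Let $y'$ follow $y$ in the cyclic order of $[n]\setminus v$. Choose a random $w\in v$ and distinct random points $p_1,q_1,p_2,q_2$ outside $v\cup\{y,y'\}$. Form the two bipyramid pieces with $R=v\setminus\{w\}$, with $a_w=v$, and with $(p,q)=(p_1,q_1)$ and $(p_2,q_2)$. Their $b$-vertices are distinct, so they are edge-disjoint. Together they have six different $a$-marks.

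For each of these marks $xx'$ and each choice of its end $x$, let $x''\ne x'$ be a vertex next to $x$ in the cyclic order of the line $x\cup x'$. Add two \emph{auxiliary books} $[\sigma;x'',x,x']$. Choose their spines one after another, each as a random pair of consecutive vertices of the line $N(\{x,x'\})$ avoiding all vertices already used in this demand. All pieces of the demand are edge-disjoint, and it has $2\cdot18+24\cdot6=180$ edges.
\end{construction}

\begin{lemma}[Flag loads]\label{lem:flagloads}
The flag demands put a load of $O(1/k)$ on every edge.
\end{lemma}
\begin{proof}
Let $\Phi=(k+2)|V(G)|$ be the number of flags, so that $|E(G)|=\Theta(k\Phi)$. Consider the tuples $(v,w,z,p,q)$ in which $w\in v$ and $z,p,q$ are distinct points outside $v$. There are $O(k^3\Phi)$ of them. A bipyramid piece gives two such tuples, one for each pole $z$. A point $z$ is a pole in exactly two of the demands at $v$. Hence the expected number of occurrences of any one tuple, over all demands, is $O(k^{-3})$.

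The permutations of $[n]$, together with the exchange of classes in $H(n,k)$, act transitively on edges and on flags. Every edge of a bipyramid piece involves only one pole, so it is the image of one of the piece's two tuples under one of a bounded number of maps commuting with this action. The same holds for the flag formed by an end of an $a$-mark and the line containing that mark. All fibers of such a map have equal size. Thus the bipyramid pieces put load $O(\Phi/|E(G)|)=O(1/k)$ on each edge, and each flag arises from an expected number $O(1)$ of $a$-marks.

A page of an auxiliary book is an end of its $a$-mark, or is next to an end in the line containing that mark. So the expected number of auxiliary books having a given page, and having all their pages on a given line, is $O(1)$. If such a book uses an edge $uu'$ with page $u'$, that line is one of the two lines through $u'$ in $N(u)$. Conditional on all earlier choices in the demand, the spine contains $u$ with probability $O(1/k)$. The auxiliary books therefore also have load $O(1/k)$.
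\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Subsections~\ref{subsec:large} and~\ref{subsec:bounded} settle $r\ge3$. Let $r=2$. By \eqref{eq:load} and Lemma~\ref{lem:flagloads}, every load is below $1/360$ for large $k$. Lemma~\ref{lem:packing}, with $c=180$, gives disjoint outcomes. It remains to show that the outcomes of (D1) and of the flag demands together satisfy (R1).

Their skeleton contains $\Sigma$, because every edge of $\Sigma$ lies in a good path. Each $b$-mark joins $U\setminus\{y\}$ and $U\setminus\{y'\}$ for a set $U$ with $U\cap v\subseteq\{w\}$. Since $y'$ follows $y$ in $[n]\setminus v$, these vertices are at most two steps apart on the line $U$. Thus the $b$-marks belong to $\Sigma$, and the only marks that might not are the $a$-marks.

Fix a vertex $v$. Every label at $v$ lies on a line through $v$. The $\Sigma$-neighbors of $v$ on one line are mutually adjacent in $L(v)$ by (D1). Any other label on that line is adjacent to one of them by the auxiliary books. Finally, the two bipyramid pieces for $(v,y)$ join a label on the line $v\cup\{y\}$ to a label on the line $v\cup\{y'\}$. As $y$ runs through $[n]\setminus v$, this connects all the lines. Hence $L(v)$ is connected.
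\end{proof}

\section{Final assembly}\label{sec:assembly}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:kneser}]
Choose $k_0$ so that Proposition~\ref{prop:sparse} holds for $k\ge k_0$. The graphs in both theorems are triangle-free, so \eqref{eq:euler} gives the lower bounds. They are $3$-connected by \ref{f:conn}. When $n\ge9k$, the matching upper bounds for $H(n,k)$ follow from Proposition~\ref{prop:dense} and Theorem~\ref{thm:criterion}. When $k\ge k_0$ and $2k+2\le n<9k$, the upper bounds for both families follow from Propositions~\ref{prop:sparse} and~\ref{prop:completion}. Finally, $H(n,k)$ has $\binom n{2k}\binom{2k}{k}$ edges. This number is even, so $2g_0(H(n,k))$ is an integer.
\end{proof}

\section{Further Directions}\label{sec:further}

Theorem~\ref{thm:main} does not cover the pairs with $k<k_0$ and $2k+2\le n<9k$. The constant $k_0$ is effective, but our proof makes it far too large for those pairs to be checked by computer. The only exception known to us in this range is $(6,2)$, which has $n=2k+2$. This is also the one value of $n-2k$ for which books alone did not connect the links.

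\begin{conjecture}
Both formulas of Theorem~\ref{thm:main} hold whenever $k\ge2$ and $n\ge2k+3$.
\end{conjecture}

For example, the conjecture predicts $\gamma(H(9,3))=337$, while the computations in \cite{MU} leave the two possibilities $337$ and $338$.

Two other ranges call for faces of different lengths. The Euler bound for the middle levels graph $H(2k+1,k)$ asks for hexagons, and the bound for $K(n,k)$ with $n\ge3k$ asks for triangles. An analogue of Lemma~\ref{lem:reglue} for either would be useful. Finally, the question in \cite{MU} of which graphs $H(n,2)$ have a vertex-transitive quadrangulation is not answered by our construction.

\appendix
\section{Proof of Lemma~\ref{lem:one}}\label{app}

\begin{proof}
Write the vertices of $H(n,1)$ as $a_i$ and $b_i$, with edges $a_ib_j$ for $i\ne j$. Starting from $9=5+4$, $10=6+4$, $11=5+6$ and $12=6+6$, partition $[n]$ into parts of sizes $4$, $5$ and $6$, with at most one part of size $5$ and at least one of size $5$ or $6$. The $a$-vertices of one part and the $b$-vertices of another induce a complete bipartite graph with a side of even size. Pairing the vertices on that side partitions it into books. On each part of size $4$, use the marked cube. It now suffices to find marked systems of both parities on $H(5,1)$ and on $H(6,1)$.

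Use the index sets $\Z_5$ and $\Z_5\cup\{\infty\}$. Name an edge $a_ib_j$ by its difference $j-i$, or by $\infty$ if one index is infinite. For $i\in\Z_5$, consider the following marked faces.
$$
\begin{array}{c|c|c|c}
\text{face}&\text{mark}&\text{corners at finite $a$-vertices}&\text{corners at finite $b$-vertices}\\ \hline
(a_i,b_{i+2},a_{i+1},b_{i+4})&b_{i+2}b_{i+4}&4\to2,\quad 1\to3&2\to1,\quad 3\to4\\
(a_i,b_{i+1},a_{i+3},b_{i+2})&a_ia_{i+3}&2\to1,\quad 3\to4&1\to3,\quad 4\to2\\
(a_i,b_{i+1},a_\infty,b_{i+2})&a_ia_\infty&2\to1&1\to\infty,\quad \infty\to2\\
(a_i,b_{i+4},a_{i+1},b_\infty)&b_{i+4}b_\infty&\infty\to4,\quad 3\to\infty&4\to3
\end{array}
$$

The first two rows give a marked system on $H(5,1)$ with the single sheet $(1\ 3\ 4\ 2)$ at every vertex. It has five sheets in $\A$. The five books $[\{a_i,a_{i+1}\};b_{i+2},b_{i+4}]$ give another marked system, with ten sheets in $\A$.

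The first, third and fourth rows give a face system on $H(6,1)$. Each finite $a$-vertex has the single sheet $(1\ 3\ \infty\ 4\ 2)$, and each infinite vertex has one sheet. Each finite $b$-vertex has the two sheets $(1\ \infty\ 2)$ and $(3\ 4)$, both of which receive a labeled corner from the first row. The other sheets receive labeled corners from the third and fourth rows. This is therefore a marked system with six sheets in $\A$ and eleven in $\B$. Exchanging the classes gives the other parity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bertram} E. Bertram, \emph{Even permutations as a product of two conjugate cycles}, J. Combin. Theory Ser. A \textbf{12} (1972), 368--380.

\bibitem{Haxell} P. E. Haxell, \emph{A condition for matchability in hypergraphs}, Graphs Combin. \textbf{11} (1995), 245--248.

\bibitem{JM1} Y. Jing and B. Mohar, \emph{The genus of complete $3$-uniform hypergraphs}, J. Combin. Theory Ser. B \textbf{141} (2020), 223--239.

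\bibitem{JM2} Y. Jing and B. Mohar, \emph{Efficient polynomial-time approximation scheme for the genus of dense graphs}, arXiv:2011.08049.

\bibitem{Lv} S. Lv, \emph{Nonorientable genus embedding of nearly complete bipartite graphs}, arXiv:2305.10008.

\bibitem{MMN} A. Merino, T. M\"utze, and Namrata, \emph{Kneser graphs are Hamiltonian}, Adv. Math. \textbf{468} (2025).

\bibitem{MU} A. Metzger and A. Ulrigg, \emph{The genus of bipartite Kneser graphs}, arXiv:2610.03159 (2026). Also listed under the title \emph{Vertex transitive quadrangulations of bipartite Kneser graphs}.

\bibitem{MU2} A. Metzger and A. Ulrigg, \emph{Resolving Pisanski's conjecture on quadrilateral embeddings}, arXiv:2610.13085 (2026).

\bibitem{Mohar} B. Mohar, \emph{Nonorientable genus of nearly complete bipartite graphs}, Discrete Comput. Geom. \textbf{3} (1988), 137--146.

\bibitem{MPP} B. Mohar, T. D. Parsons, and T. Pisanski, \emph{The genus of nearly complete bipartite graphs}, Ars Combin. \textbf{20B} (1985), 173--183.

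\bibitem{MT} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, Baltimore, 2001.

\bibitem{Pisanski} T. Pisanski, \emph{Genus of Cartesian products of regular bipartite graphs}, J. Graph Theory \textbf{4} (1980), 31--42.

\bibitem{Ringel} G. Ringel, \emph{Das Geschlecht des vollst\"andigen paaren Graphen}, Abh. Math. Sem. Univ. Hamburg \textbf{28} (1965), 139--150.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, \emph{A Dirac-type theorem for $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{SinghSun} W. Singh and T. Sun, \emph{Settling the nonorientable genus of the nearly complete bipartite graphs}, Graphs Combin. \textbf{39} (2023); arXiv:2305.14048.

\bibitem{TangLiu} D. T. Tang and C. N. Liu, \emph{Distance-$2$ cyclic chaining of constant-weight codes}, IEEE Trans. Comput. \textbf{C-22} (1973), 176--180.

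\bibitem{Watkins} M. E. Watkins, \emph{Connectivity of transitive graphs}, J. Combin. Theory \textbf{8} (1970), 23--29.

\bibitem{White} A. T. White, \emph{On the genus of the composition of two graphs}, Pacific J. Math. \textbf{41} (1972), 275--279.

\end{thebibliography}

\end{document}
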